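\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hb{\mathcal{B}}
\def\hl{\mathcal{L}}
\def\ex{\mathbb{E}}
\def\pr{\mathbb{P}}
\def\one{\mathbf{1}}

\begin{document}
\title{\bf\Large The maximum size of intersecting temperate families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\hf\subset 2^{[n]}$ is temperate if every $A\in\hf$ has at most $|A|$ proper subsets in $\hf$. Petr and Turek determined the maximum size of an intersecting temperate family for odd $n$. For $n=2k$ they conjectured that it equals $\frac12\binom{2k}{k}+\binom{2k}{k+1}+\binom{2k-1}{k+2}$, and Williams verified this for families whose members have size $k$, $k+1$ or $k+2$. We prove the conjecture for all sufficiently large $k$, with no restriction on the sizes, and we find all extremal families. We also show that the natural extension to $t$-temperate families is false for every $t\geq 3$.
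\end{abstract}

\section{Introduction}

Write $[n]=\{1,2,\ldots,n\}$. The family of all subsets of $[n]$ is denoted by $2^{[n]}$ and the family of its $k$-element subsets by $\binom{[n]}{k}$. For $A\subset[n]$ put $A^c=[n]\setminus A$. A family $\hf\subset 2^{[n]}$ is {\it intersecting} if $A\cap B\neq\emptyset$ for all $A,B\in\hf$. In particular, such a family does not contain $\emptyset$.

\begin{defn}[\cite{PT}]
A family $\hf\subset 2^{[n]}$ is {\it $t$-temperate} if every $A\in\hf$ has at most $\sum_{1\leq j\leq t}\binom{|A|}{j}$ proper subsets in $\hf$. A $1$-temperate family is called {\it temperate}.
\end{defn}

The $0$-temperate families are the antichains, and any $t+1$ consecutive layers form a $t$-temperate family. Petr and Turek \cite{PT} introduced the notion in connection with the odd-sunflowers of Frankl, Pach and P\'alv\"olgyi \cite{FPP}. They asked for the maximum size of an intersecting $t$-temperate family, and gave the answer for $t=1$ and odd $n$.

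\begin{thm}[\cite{PT}]
Let $k\geq2$. If $\hf\subset 2^{[2k-1]}$ is intersecting and temperate, then
\[
|\hf|\leq\binom{2k-1}{k}+\binom{2k-1}{k+1}.
\]
\end{thm}

For $n=2k$ and $a\in[n]$, their candidate is the {\it lightning}
\[
\hl(a)=\left\{A\in\binom{[n]}{k}\colon a\in A\right\}\cup\binom{[n]}{k+1}\cup\left\{A\in\binom{[n]}{k+2}\colon a\notin A\right\}.
\]

\begin{conj}[\cite{PT}]\label{conj-pt}
Let $k\geq2$. If $\hf\subset 2^{[2k]}$ is intersecting and temperate, then
\begin{align}\label{ineq-main}
|\hf|\leq\frac12\binom{2k}{k}+\binom{2k}{k+1}+\binom{2k-1}{k+2}.
\end{align}
\end{conj}

The same bound holds for intersecting families without a chain of three sets, by a result of Frankl \cite{F90}. A temperate family, however, may contain long chains. Recently Williams proved the conjecture for families confined to the three layers that the lightning uses.

\begin{thm}[\cite{W}]\label{thm-w}
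Let $\hf\subset\binom{[2k]}{k}\cup\binom{[2k]}{k+1}\cup\binom{[2k]}{k+2}$ be intersecting and temperate. Then \eqref{ineq-main} holds.
\end{thm}

The general case has a further difficulty. A $(k+1)$-set can sometimes be traded for its complement. This leaves the size of the family unchanged, and it makes room for one more member inside each $(k+2)$-set above the deleted set. Call $\hb\subset\binom{[2k]}{k-1}$ {\it $a$-sparse} if all its members contain $a$ and $|B\cup B'|\geq k+2$ for distinct $B,B'\in\hb$. For such a family, possibly empty, put
\[
\hl(a,\hb)=\bigl(\hl(a)\setminus\{B^c\colon B\in\hb\}\bigr)\cup\hb.
\]

Our main result proves Conjecture \ref{conj-pt} for large $k$ and describes all cases of equality.

\begin{thm}\label{thm-main}
There is an absolute constant $k_0$ such that for $k\geq k_0$ every intersecting temperate family $\hf\subset 2^{[2k]}$ satisfies \eqref{ineq-main}. Equality holds if and only if $\hf=\hl(a,\hb)$ for some $a\in[2k]$ and some $a$-sparse $\hb$.
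\end{thm}

The ``if'' part is the following easy claim. That the lightning is not the only example of its size was already observed in \cite{PT}.

\begin{claim}\label{claim-ex}
If $\hb$ is $a$-sparse, then $\hl(a,\hb)$ is intersecting and temperate, and it attains equality in \eqref{ineq-main}.
\end{claim}

The $t$-temperate analogue of the lightning is
\[
\hl_t=\left\{A\in\binom{[2k]}{k}\colon 1\in A\right\}\cup\bigcup_{1\leq j\leq t}\binom{[2k]}{k+j}\cup\left\{A\in\binom{[2k]}{k+t+1}\colon 1\notin A\right\}.
\]
For $t\geq3$, trading sets for their complements does lead to a larger family.

\begin{thm}\label{thm-t}
Let $t\geq3$ and $k\geq k_0(t)$. Then there is an intersecting $t$-temperate family $\hf\subset2^{[2k]}$ with $|\hf|>|\hl_t|$.
\end{thm}

We write $\one[\,\cdot\,]$ for the indicator of an event. Means, variances and densities on a layer refer to the uniform distribution.

\section{Two inequalities and proof of Claim \ref{claim-ex}}

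The first inequality is due to Petr and Turek. We include the short argument.

\begin{lem}[\cite{PT}]\label{lem-chain}
Let $\hf$ be temperate, $\emptyset\notin\hf$ and $S\subset[n]$. The expected number of members of $\hf$ on a uniformly random maximal chain of $2^S$ is at most $2$.
\end{lem}

\begin{proof}
Condition on the largest member $A$ of $\hf$ on the chain, if there is one. The chain below $A$ is still uniform. Each of the at most $|A|$ members properly contained in $A$ lies on it with probability at most $1/|A|$.
\end{proof}

Consider the operator that averages a function on $\binom{[n]}{j}$ over the $j$-subsets of each $(j+1)$-set. Its adjoint averages a function on $\binom{[n]}{j+1}$ over the supersets of each $j$-set. By the spectrum of the Johnson graph (cf.\ \cite{BH}), the composition of the two on $\binom{[n]}{j}$ has eigenvalues
\[
\frac{(j+1-i)(n-j-i)}{(j+1)(n-j)},\qquad 0\leq i\leq\min\{j,n-j\}.
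\]
The eigenspaces for $i=0,1$ together consist of the affine functions. This gives the following.

\begin{fact}\label{fact-var}
Each of the two operators multiplies the variance by at most $\frac{j(n-j-1)}{(j+1)(n-j)}$. For the first operator, equality holds only for affine functions.
\end{fact}

The idea of combining these eigenvalues with a quadratic bound that is tight for the lightning appears in the proof of Theorem \ref{thm-w} in \cite{W}. We need a version centred on the layer $k+1$, in which the error terms are kept.

\begin{lem}\label{lem-spec}
Let $n=2k\geq6$. Let $\hg\subset\binom{[n]}{k}$ have density $\alpha\leq\frac12$, and let $f\colon\binom{[n]}{k+2}\to[0,1]$ have mean $\beta$. For a $(k+1)$-set $D$, let $m(D)$ be the number of sets of $\hg$ inside $D$, and let $\eta(D)$ be the average of $f$ over the $(k+2)$-supersets of $D$. Put
\[
\lambda=\frac{(k+1)(k-2)}{(k+2)(k-1)},\qquad c=\frac{1}{\lambda+(1-\lambda)\beta},\qquad \sigma=\frac{k+2}{(k+1)c},
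\]
and define $x=m/k$, $y=c\eta$ and $\varphi=\sigma\bigl(2y-y^2-(1-x)^2\bigr)$. Then
\begin{align}\label{ineq-spec}
\beta-\frac{k-2}{2k}\leq\ex\varphi+\frac{k+2}{k}\left(\frac12-\alpha\right).
\end{align}
If $\alpha=\frac12$ and equality holds, then for some $a$ the family $\hg$ consists either of all $k$-sets containing $a$ or of all $k$-sets avoiding $a$.
\end{lem}

\begin{proof}
The variance of $f$ is at most $\beta(1-\beta)$. By Fact \ref{fact-var}, $\ex\eta^2\leq\beta^2+\lambda\beta(1-\beta)=\beta/c$. Hence $\ex(2y-y^2)\geq c\beta$. For $\beta_0=\frac{k-2}{2k}$ we have $\lambda+(1-\lambda)\beta_0=\frac{k-2}{k-1}$, and so
\[
c\beta-\frac{k-1}{2k}=\frac{\beta}{\lambda+(1-\lambda)\beta}-\frac{\beta_0}{\lambda+(1-\lambda)\beta_0}=\frac{\beta-\beta_0}{\sigma}.
\]
Applying Fact \ref{fact-var} to the indicator of $\hg$ we get
\[
\ex(1-x)^2\leq1-\frac{2(k+1)}{k}\alpha+\frac{k+1}{k^2}\alpha(k-1+2\alpha)\leq\frac{k-1}{2k}+\frac{k+1}{k}\left(\frac12-\alpha\right).
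\]
The second inequality holds by convexity, as it is an equality at $\alpha=0$ and at $\alpha=\frac12$. Since $c\geq1$, we have $\sigma\leq\frac{k+2}{k+1}$, and \eqref{ineq-spec} follows.

In the case of equality the indicator of $\hg$ is affine, so it has the form $X\mapsto\sum_{i\in X}c_i$. Exchanging one element shows that $c_i-c_j\in\{0,1,-1\}$ for all $i,j$. Thus the indicator differs by a constant from $|X\cap S|$ for some $S$. It takes exactly two values, whence $|S|\in\{1,n-1\}$.
\end{proof}

Note for later use that $c$ and $\sigma$ are $1+O(1/k)$, uniformly in $\beta$, and that
\begin{align}\label{eq-square}
2y-y^2-(1-x)^2=2xy-(1-x-y)^2.
\end{align}

\begin{proof}[Proof of Claim \ref{claim-ex}]
Clearly $|\hl(a,\hb)|=|\hl(a)|$. All members of size at most $k$ contain $a$, no member has size less than $k-1$, and there is no complementary pair. Hence the family is intersecting. A set of size at most $k+1$ contains at most one member of $\hb$, and a $(k+1)$-set contains at most $k$ members of size $k$. A member of size $k+2$ avoids $a$, so all members properly contained in it have size $k+1$. Thus the family is temperate.
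\end{proof}

\section{Proof of Theorem \ref{thm-main}}

Throughout this section $n=2k$, $k$ is sufficiently large, and all implied constants are absolute. We fix an intersecting temperate family $\hf$, and ``member'' always means a member of $\hf$.

If $\{a\}\in\hf$, then $\{A\setminus\{a\}\colon A\in\hf,\ A\neq\{a\}\}$ is a temperate family on $2k-1$ points. By Lemma \ref{lem-chain}, $|\hf|\leq1+2\binom{2k-1}{k}$, and \eqref{ineq-main} is strict. So we may assume that all members have size at least $2$.

Put $w_j=\binom{2k}{k+j}/\binom{2k}{k+2}$ and $w=1+\frac3k$. Then
\[
w_0>w_1=1+\frac{3}{k-1}>w>w_2=1>w_3=1-\frac{5}{k+3}>w_4>\cdots.
\]
We also fix $K=2+10^6/k$. Note that $K\leq3$.

Call a $k$-set {\it rich} if it contains more than $2k$ members. Since $\hf$ is temperate,
\begin{align}\label{eq-rich}
\text{a rich set is neither a member nor a subset of a member.}
\end{align}
Let $\hg$ consist of the members of size $k$ and the rich sets. This family is intersecting, so its density $\alpha$ is at most $\frac12$. Let $\alpha^*$ be the density of the rich sets.

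For a $(k+1)$-set $D$, let $m(D)$ be the number of sets of $\hg$ inside $D$, let $b(D)$ be the number of members of size $k-1$ inside $D$, and put $\mu(D)=m(D)+b(D)$. For a $k$-set $X$, let $i(X)$ be the number of members of size $k-1$ inside $X$. Call $X$ {\it thin} if $1\leq i(X)\leq14$ and {\it thick} if $i(X)\geq15$.

A $(k-1)$-set $E$ is a {\it gap} if neither $E$ nor $E^c$ is a member. A gap is {\it clean} if $\mu(E^c)=0$ and {\it dirty} otherwise. We call $E$ {\it open} if it is a member or a clean gap, and {\it closed} otherwise. As $\hf$ is intersecting, $E$ is open if and only if $E^c\notin\hf$ and $\mu(E^c)=0$. In particular,
\begin{align}\label{eq-open}
\text{every $(k-1)$-set containing a member is open.}
\end{align}

Let $Y_0\subset Y_1\subset\cdots\subset Y_n$ be a uniformly random maximal chain, and write
\[
C=Y_{k-2},\qquad E=Y_{k-1},\qquad X=Y_k,\qquad D=Y_{k+1}.
\]
Let $E'$ be the other $(k-1)$-set between $C$ and $X$, and let $X'$ be the other $k$-set between $E$ and $D$. Both $D$ and $E^c$ are uniformly distributed on $\binom{[n]}{k+1}$. Given one set of the chain, the parts below and above it are independent.

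Let $\tau$ be the least $j$ with $Y_j^c\in\hf$, where $\tau=\infty$ if there is none. We apply Lemma \ref{lem-spec} to $\hg$ and $f(A)=\pr(\tau\leq k-2\mid C=A^c)$. Thus
\[
\beta=\pr(\tau\leq k-2),\qquad\eta(E^c)=\pr(\tau\leq k-2\mid E).
\]
Define
\[
H=\sum_{2\leq j\leq k}w_j\one[Y_{k-j}^c\in\hf]-\one[\tau\leq k-2],\qquad \Lambda=\sum_{2\leq j\leq k}w_j\one[Y_{k-j}\in\hf].
\]
Counting the members layer by layer gives
\[
\frac{|\hf|}{\binom{2k}{k+2}}=w_0(\alpha-\alpha^*)+w_1\bigl(1-\pr(E\text{ is a gap})\bigr)+\beta+\ex H+\ex\Lambda.
\]
For the lightning this ratio equals $\frac12w_0+w_1+\frac{k-2}{2k}$. Hence \eqref{ineq-spec} yields
\begin{align}\label{ineq-start}
\frac{|\hf|-|\hl(1)|}{\binom{2k}{k+2}}&\leq\ex\varphi+\ex H+\ex\Lambda-w_1\pr(E\text{ is a gap})\\
&\qquad-w_0\alpha^*-\left(w_0-\frac{k+2}{k}\right)\left(\frac12-\alpha\right).\nonumber
\end{align}

We have to show that the gaps and the rich sets pay for the three expectations. The key point is that a member $D$ of size $k+1$ with $b(D)\geq2$ must miss at least two of its $k$-subsets, and this decreases $\varphi(D)$. To record the gain, put
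\[
z(D)=\sigma\,\frac{(b(D)-1)^2}{k^2}\ \text{ if }D\in\hf\text{ and }b(D)\geq1,\qquad z(D)=0\ \text{ otherwise}.
\]
Let $\chi(D)=1$ if $\mu(D)>0$ and $D$ lies in a member of size $k+2$, and let $\chi(D)=0$ otherwise.

\begin{lem}\label{lem-1}
For every $(k+1)$-set $D$,
\[
\varphi(D)+z(D)+\frac{10^5}{k^2}\chi(D)\leq\frac{K\eta(D)\mu(D)}{k+1}.
\]
\end{lem}

\begin{proof}
If $D\in\hf$ and $b\geq1$, put $\tilde x=x+(b-1)/k$. Here $m+b\leq k+1$ by \eqref{eq-rich}. So $\tilde x\leq1$ and $(1-x)^2\geq(1-\tilde x)^2+(b-1)^2/k^2$. In all other cases put $\tilde x=x$. Then $\tilde x\leq\mu/k$, and \eqref{eq-square} gives
\[
\varphi+z\leq2\sigma\tilde xy-\sigma(1-\tilde x-y)^2\leq\left(2+\frac4k\right)\frac{\eta\mu}{k+1}-\sigma(1-\tilde x-y)^2.
\]
This proves the lemma if $\chi=0$ or if $\tilde x+y\leq\frac12$. In the remaining case $\mu\geq1$, $\eta\geq\frac1{k-1}$, and one of $\tilde x,y$ exceeds $\frac14$. It follows that $\eta\mu\geq\frac15$. Thus $(K-2-\frac4k)\frac{\eta\mu}{k+1}\geq10^5/k^2$, as required.
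\end{proof}

Next we move the contribution of the large members to events near the middle of the chain. Define
\begin{align*}
U&=w_3\one[E,E'\text{ open}]+\frac9k\one[E\text{ a clean gap},\ E'\text{ closed}]+K\one[E\text{ closed},\ E'\in\hf,\ X\text{ thick}],\\
V&=\frac1{40}\one[E\text{ closed},\ X\text{ and }X'\text{ thin}],\\
\delta&=\pr\bigl(E\text{ is a dirty gap and }\eta(E^c)>0\bigr).
\end{align*}

\begin{lem}\label{lem-2}
$\ex\varphi+\ex H\leq\ex U+\ex V-\ex z+9\delta/k$.
\end{lem}

\begin{proof}
Put $J=\one[\tau\leq k-2]\cdot K\mu(E^c)/(k+1)$. By Lemma \ref{lem-1},
\begin{align}\label{ineq-J}
\ex\varphi+\ex z+\frac{10^5}{k^2}\ex\chi\leq\ex J.
\end{align}
Both $H$ and $J$ vanish when $\tau>k-2$. Otherwise we condition on $\tau$ and on $Y_0,\ldots,Y_\tau$, and put $A=Y_\tau^c\in\hf$. The complements of the later sets of the chain form a uniform maximal chain in $A$. By \eqref{eq-rich}, all sets of $\hg$ inside $A$ are members. In the next two cases, probabilities and expectations are conditional.

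\medskip
{\bf Case 1.} $\tau\leq k-3$.
\medskip

Let $e$ be the number of members of size $k-1$, $k$ or $k+1$ inside $A$. At most $|A|-e$ other members are proper subsets of $A$, and each of them is the complement of a set of the chain with probability at most $1/|A|$. Hence
\[
\ex H\leq w_3-1+\frac{|A|-e}{|A|}\leq w_3-\frac{e}{2k}.
\]
Since $|A|\geq k+3$, each of the $e$ members lies in $E^c$ with probability at most $6/\binom{k+3}{2}\leq12/k^2$. Thus $\ex J\leq36e/k^3$, and $E$ is closed with probability at most $12e/k^2$. The same bound holds for $E'$. Consequently
\[
\ex(H+J)\leq w_3\left(1-\frac{24e}{k^2}\right)\leq w_3\pr(E,E'\text{ open}).
\]

\medskip
{\bf Case 2.} $\tau=k-2$.
\medskip

Now $H=0$ and $A=C^c$. Among the $k+2$ sets of size $k-1$ containing $C$, let $p$ be members and let $q$ be gaps. The complements of the remaining $k+2-p-q$ sets are members inside $A$. Hence $A$ contains at most $p+q$ members of size at most $k$. If $p+q=0$, then $J=0$. Otherwise $\mu(E^c)\leq p+q$ and $\ex\mu(E^c)\leq3(p+q)/(k+2)$, and therefore
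\[
\ex\mu(E^c)=\frac{p}{p+q}\ex\mu(E^c)+\frac{q}{p+q}\ex\mu(E^c)\leq p\,\pr(\mu(E^c)>0)+3\pr(E\text{ is a gap}).
\]
If $\mu(E^c)>0$, then $E\notin\hf$, so given $E$ we have $E'\in\hf$ with probability $p/(k+1)$. Thus
\[
\ex J\leq K\pr\bigl(\mu(E^c)>0,\ E'\in\hf\bigr)+\frac9k\pr(E\text{ is a gap}).
\]

Now remove the conditioning. The two cases are disjoint and $9/k\leq w_3$. So the bound of Case 1 and the clean gaps of Case 2 are covered by the first two terms of $U$. The dirty gaps contribute at most $9\delta/k$. In Case 2, $\mu(E^c)>0$ implies that $\chi(E^c)=1$ and that $E$ is closed, while $E'\in\hf$ implies that $X$ is thin or thick. Hence
\begin{align}\label{ineq-HJ}
\ex(H+J)\leq\ex U+\frac{9\delta}{k}+K\pr\bigl(\chi(E^c)=1,\ E'\in\hf,\ X\text{ thin}\bigr).
\end{align}
Fix $E$ with $\chi(E^c)=1$, and let $\ell$ be the number of thin sets containing $E$. For every $\ell\geq0$ we have $50\ell\leq10^5+\ell(\ell-1)/80$. Therefore
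\[
K\pr(E'\in\hf,\ X\text{ thin}\mid E)\leq3\cdot\frac{\ell}{k+1}\cdot\frac{14}{k-1}\leq\frac{50\ell}{k^2}\leq\frac{10^5}{k^2}+\frac1{40}\cdot\frac{\ell(\ell-1)}{(k+1)k}.
\]
The last term equals $\ex(V\mid E)$. So the last term of \eqref{ineq-HJ} is at most $10^5k^{-2}\ex\chi+\ex V$. Together with \eqref{ineq-J} this proves the lemma.
\end{proof}

It remains to estimate $\ex(\Lambda+U+V)$. We do this first inside a fixed $k$-set and then inside a fixed $(k+1)$-set. Put
\[
\psi(X)=\ex(\Lambda+U\mid X)-w\,\pr(E\text{ is a clean gap}\mid X)-w\,\one[X\text{ rich}].
\]

\begin{lem}\label{lem-3}
Let $X$ be a $k$-set and $i=i(X)$.
\begin{itemize}
\item[(i)] If $X$ is not rich, then $\psi(X)\leq\frac{7i}{2k}$. Moreover, in this case
\[
\psi(X)\leq0\ \text{ for }i\leq1,\qquad\psi(X)\leq\frac{20}{k^2}\ \text{ for }i=2,3,\qquad\psi(X)\leq\frac{w(i-3)}{k}\ \text{ for }4\leq i\leq14.
\]
\item[(ii)] For every $(k+1)$-set $D\supset X$ we have $\psi(X)+\ex(V\mid X,D)\leq1$.
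\end{itemize}
\end{lem}

\begin{proof}
Let $X$ have $u$ open and $v=k-u$ closed subsets of size $k-1$. Exactly $u-i$ of the open ones are clean gaps. Given $X$, the pair $(E,E')$ is a uniform ordered pair of distinct $(k-1)$-subsets of $X$.

Suppose first that $X$ is not rich. It contains at most $2k$ members and none of them is a singleton. So $\ex(\Lambda\mid X)\leq2k/\binom k2$. Also $\ex(\Lambda\mid C)\leq2$ by Lemma \ref{lem-chain}, and by \eqref{eq-open} we have $\Lambda=0$ unless both $E$ and $E'$ are open. Writing
\[
h(u)=w_3u(u-1)+\min\{2u(u-1),4k\},
\]
we obtain
\begin{align}\label{ineq-psi}
k(k-1)\psi(X)\leq h(u)+(u-i)\left(\frac{9v}{k}-w(k-1)\right)+Kiv\,\one[X\text{ thick}].
\end{align}
We claim that
\begin{align}\label{ineq-h}
h(u)+\frac{9uv}{k}\leq w(k-1)(u-3)\qquad\text{for }4\leq u\leq k.
\end{align}
For $u\leq k/100$ the left side is at most $6u^2$ and the right side is at least $(k-1)u/4$, so \eqref{ineq-h} holds. For $k/100\leq u\leq k$, bound the left side by $w_3u(u-1)+4k+9(k-u)$. This is convex in $u$, so it suffices to check the two endpoints. At $u=k/100$ we compare $k^2/10^4+O(k)$ with $k^2/100+O(k)$. At $u=k$ we compare $k^2-2k+O(1)$ with $k^2-k+O(1)$. This proves \eqref{ineq-h}.

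For $u\geq4$, \eqref{ineq-psi} and \eqref{ineq-h} give
\[
\psi(X)\leq\frac{w(i-3)}{k}+\frac{Ki}{k}\one[X\text{ thick}].
\]
For $u\leq3$, the right side of \eqref{ineq-psi} is negative if $u>i$, and it is at most $3i(i-1)$ if $u=i$. All assertions of (i) follow.

If $X$ is neither rich nor thick, then (ii) follows from (i) and $V\leq\frac1{40}$. If $X$ is thick but not rich, then $V=0$. Using $u(u-1)+2uv=k(k-1)-v(v-1)$, we get from \eqref{ineq-psi} that
\begin{align*}
k(k-1)\psi(X)&\leq w_3u(u-1)+4k+Kuv\\
&=w_3k(k-1)+4k+(K-2w_3)uv-w_3v(v-1).
\end{align*}
Since $(K-2w_3)u=O(1)$, the sum of the last two terms is bounded above by an absolute constant. Thus $k(k-1)\psi(X)\leq k^2-2k+O(1)\leq k(k-1)$.

Finally let $X$ be rich. We have
\[
U\leq\one[E\in\hf]+w\,\one[E\text{ a clean gap}]+K\one[E\text{ closed},\ E'\in\hf,\ X\text{ thick}].
\]
By Lemma \ref{lem-chain} and \eqref{eq-open}, $\ex(\Lambda+\one[E\in\hf]\mid X)\leq2u/k$. If $X$ is not thick, it follows that
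\[
\psi(X)+\ex(V\mid X,D)+w\leq\frac{2u}{k}+\frac{v}{40k}\leq2.
\]
If $X$ is thick, then $V=0$ and
\[
\psi(X)+w\leq\frac{2u}{k}+\frac{Kuv}{k(k-1)}=2+\frac{(K-2)uv-2v(v-1)}{k(k-1)}\leq2+O(k^{-2}).
\]
As $w=1+3/k$, (ii) holds in both cases.
\end{proof}

For a $(k+1)$-set $D$ put
\[
\Psi(D)=\frac{1}{k+1}\sum_{X\in\binom Dk}\psi(X)+\ex(V\mid D).
\]

\begin{lem}\label{lem-4}
If $D^c$ is a dirty gap, then $\Psi(D)\leq w-\frac9k\one[\eta(D)>0]$. Otherwise $\Psi(D)\leq z(D)$.
\end{lem}

\begin{proof}
Let $b=b(D)$, and note that $\sum_{X\in\binom Dk}i(X)=2b$.

Suppose that $D^c$ is a dirty gap. By Lemma \ref{lem-3} (ii), $\Psi(D)\leq1<w$. If $\eta(D)>0$, then $D$ lies in a member. So $b\leq2k$ and $D$ has no rich subset. In that case Lemma \ref{lem-3} (i) gives
\[
\Psi(D)\leq\frac{7b}{k(k+1)}+\frac1{40}<w-\frac9k.
\]

Now suppose that $D^c$ is not a dirty gap. If $\mu(D)>0$, then $D$ contains a member, so $D^c\notin\hf$ and hence $D\in\hf$. Thus $\mu(D)=0$ or $D\in\hf$. In both cases $D$ has no rich subset, and Lemma \ref{lem-3} (i) applies to all its $k$-subsets.

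At most $2b$ of these subsets have $i(X)\geq1$, and exactly $b$ pairs of them intersect in a member. Hence at most $\binom{2b}{2}-b=2b(b-1)$ choices of $E\subset D$ give $V>0$, and
\[
\ex(V\mid D)\leq\frac{b(b-1)}{10k^2}.
\]
If $b\leq1$, we conclude that $\Psi(D)\leq0$.

Let $b\geq2$. Then $D\in\hf$ and $\ex(V\mid D)\leq(b-1)^2/(5k^2)$. For $b\leq14$ no subset of $D$ is thick, and so
\[
\sum_X\psi(X)\leq\frac{20b}{k^2}+\frac{w(2b-3)}{k}\one[b\geq4].
\]
For $b\geq15$ we use $\sum_X\psi(X)\leq7b/k$. Now $2b-3\leq\frac59(b-1)^2$ for $b\geq4$, and $7b\leq\frac59(b-1)^2$ for $b\geq15$. Therefore
\[
\Psi(D)\leq\left(\frac59+\frac15+O(1/k)\right)\frac{(b-1)^2}{k^2}\leq z(D),
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By the definitions of $\psi$ and $\Psi$ and by Lemma \ref{lem-4},
\begin{align*}
\ex(\Lambda+U+V)&=\ex\Psi+w\,\pr(E\text{ is a clean gap})+w\alpha^*\\
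&\leq\ex z-\frac{9\delta}{k}+w\,\pr(E\text{ is a gap})+w\alpha^*.
\end{align*}
Adding the inequality of Lemma \ref{lem-2}, we get $\ex\varphi+\ex H+\ex\Lambda\leq w\,\pr(E\text{ is a gap})+w\alpha^*$. Thus the right side of \eqref{ineq-start} is at most
\[
-(w_1-w)\pr(E\text{ is a gap})-(w_0-w)\alpha^*-\left(w_0-\frac{k+2}{k}\right)\left(\frac12-\alpha\right)\leq0.
\]
This proves \eqref{ineq-main}.

Suppose that equality holds. Then there are no gaps and no rich sets, $\alpha=\frac12$, and \eqref{ineq-spec} is an equality. By Lemma \ref{lem-spec}, for some $a$ the members of size $k$ are either all $k$-sets avoiding $a$ or all $k$-sets containing $a$.

In the first case every set of size less than $k$ is disjoint from a member, so it is not a member. As there are no gaps, $\binom{[n]}{k+1}\subset\hf$. A set $A$ of size at least $k+2$ then contains at least $|A|$ members of size $k+1$ and also a member of size $k$. So $A\notin\hf$, and $|\hf|<|\hl(a)|$, a contradiction.

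In the second case all members of size at most $k$ contain $a$. Let $\hb$ be the family of members of size $k-1$. As there are no gaps, the $(k+1)$-sets outside $\hf$ are exactly the sets $B^c$ with $B\in\hb$. In particular, every $(k+1)$-set containing $a$ is a member. Such a set contains $k$ members of size $k$, and hence at most one smaller member. It follows that $\hb$ is $a$-sparse. It also follows that there is no member of size at most $k-2$, since by \eqref{eq-open} its supersets of size $k-1$ would be members too.

A set of size at least $k+2$ containing $a$ contains at least $\binom{k+1}{2}>2k$ members, so it is not a member. If a $(k+3)$-set contained $B^c$ and $(B')^c$ for distinct $B,B'\in\hb$, we would have $|B\cup B'|\leq k+1$. Hence every $(k+3)$-set contains at least $\binom{k+3}{2}-1>2k$ members, and no member has size at least $k+3$. Thus $\hf\subset\hl(a,\hb)$, and the two families have the same size. The converse is Claim \ref{claim-ex}.
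\end{proof}

\section{Proof of Theorem \ref{thm-t}}

In this section the implied constants depend on $t$.

\begin{proof}[Proof of Theorem \ref{thm-t}]
Put $r=t+1$ and $N=\binom{2r}{r}$. Fix a $(k+r)$-set $A_0$ containing $1$, and let $Z=A_0^c$. For each $(k-r)$-set $C$ with $1\in C\subset A_0$, choose independently and uniformly a family $\mathcal P_C$ of $N$ distinct $t$-subsets of $Z$. Let $\hb$ consist of all the $(k-1)$-sets $C\cup P$ with $P\in\mathcal P_C$.

Let $|S|\leq k+t$. If $S$ can contain a set of $\hb$, then $t\leq|S\cap Z|\leq2t+1$ and $|S\cap A_0|\leq k$. So $S$ contains $O(k^{t+1})$ of the sets $C$, and each of them gives $O(k^{-t})$ sets of $\hb$ inside $S$ in expectation. Thus the number of sets of $\hb$ inside $S$ is a sum of independent random variables with values in $[0,N]$, and its mean is $O(k)$. By Chernoff's inequality it exceeds $k^{3/2}$ with probability $\exp(-\Omega(k^{3/2}))$. There are at most $4^k$ sets $S$. Hence we may fix $\hb$ so that every set of size at most $k+t$ contains at most $k^{3/2}$ of its members.

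Modify $\hl_t$ in three steps.
\begin{itemize}
\item[(i)] Replace every $k$-set $X$ with $1\in X\subset A_0$ by $X^c$.
\item[(ii)] For every $B\in\hb$, replace $B^c$ by $B$.
\item[(iii)] Add $A_0$.
\end{itemize}
The resulting family $\hf$ has $|\hl_t|+1$ members and no complementary pair. Each set of $\hb$ contains $1$ and meets $Z$, while each member of size $k$ contains $1$ or contains $Z$. Thus $\hf$ is intersecting.

Let us check that $\hf$ is $t$-temperate. The set $A_0$ contains no member of size at most $k$, so it satisfies the condition. Let $A$ be another member of size $k+r$. Since $1\notin A$, it contains no set of $\hb$. It contains a new $k$-set only if $Z\subset A$, and then it contains exactly $N$ of them. In this case $C=A^c$ satisfies $1\in C\subset A_0$. So the $N$ subsets $(C\cup P)^c$ of $A$, where $P\in\mathcal P_C$, were deleted in step (ii). Hence $A$ contains no more members than it did in $\hl_t$.

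Finally let $S\in\hf$ with $|S|\leq k+t$. It contains at most $N+k^{3/2}$ new sets. The number of its proper subsets in $\hl_t$ falls short of $\sum_{1\leq j\leq t}\binom{|S|}{j}$ by at least $\binom{k+t-1}{t-1}$ if $|S|=k+t$, and by at least $\binom{k-1}{t}$ otherwise. For $t\geq3$ both quantities are $\Omega(k^2)$, so $S$ satisfies the condition as well.
\end{proof}

\section{Concluding Remarks}

We have determined the largest intersecting temperate families on $2k$ points for all $k\geq k_0$. The constant $k_0$ can be computed from the proof, but it is very large and we have not tried to reduce it. Our argument does not settle Conjecture \ref{conj-pt} for the finitely many values $k<k_0$.

By Theorems \ref{thm-main} and \ref{thm-t}, for large $k$ the family $\hl_t$ is optimal when $t=1$ and is not optimal when $t\geq3$. For $t=2$ the construction of Section 4 needs room of order $k$ inside certain $(k+2)$-sets, and the available room has the same order. We leave this case open.

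\begin{prob}
Is $\hl_2$ a largest intersecting $2$-temperate family in $2^{[2k]}$ for all large $k$?
\end{prob}

\begin{prob}
For fixed $t\geq3$, find the order of magnitude of $\max|\hf|-|\hl_t|$, where the maximum is over all intersecting $t$-temperate families $\hf\subset2^{[2k]}$.
\end{prob}

\end{document}
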